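\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}

\begin{document}

\title{Quantitative orbit equivalence between periodic and torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that no integrability condition on an orbit equivalence forces it to preserve periodicity. For every non-decreasing function $\varphi$, however fast it grows, we construct a finitely generated amenable $2$-group that is $\varphi$-integrably orbit equivalent to a torsion-free group. In particular, being a torsion group is not invariant under $L^p$ orbit equivalence for any finite $p$. We also give solvable examples showing that no such condition preserves Hirsch length or asymptotic dimension. Whether periodicity is a quasi-isometry invariant remains open.
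\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{orbit equivalence} between groups $G$ and $H$, with finite generating sets $S$ and $T$, is a pair of free measure preserving actions on a standard probability space $(\Omega,\mu)$ that have the same orbits. Its cocycles $\alpha$ and $\beta$ are defined by $\alpha(g,\omega)\omega=g\omega$ and $\beta(h,\omega)\omega=h\omega$, and its \emph{stretch} is the function
\[ D(\omega)=\max\Big\{\max_{s\in S}|\alpha(s,\omega)|_T,\ \max_{t\in T}|\beta(t,\omega)|_S\Big\}. \]
Given a non-decreasing function $\varphi:[0,\infty)\to[0,\infty)$, we call the orbit equivalence \emph{$\varphi$-integrable} if $\int\varphi(cD)\,d\mu<\infty$ for every $c>0$. This does not depend on $S$ and $T$, and it implies $(\varphi,\varphi)$-integrability in the sense of \cite{DKLMT}.

A group is \emph{periodic} if all its elements have finite order. It is an old question whether periodicity is a quasi-isometry invariant. For amenable groups, a quasi-isometry amounts to a measured coupling with bounded cocycles \cite{Sh,Sa}. The question therefore has a measured form: does some integrability condition on the cocycles suffice to preserve periodicity? We show that none does.

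\medskip
\noindent\textit{Theorem \ref{main} (abridged). Let $B$ be an infinite finitely generated group with no non-trivial element of odd order, and let $\epsilon_1,\epsilon_2,\dots$ be positive numbers. There is an orbit equivalence between finitely generated groups $G$ and $H$ such that $G$ is (locally finite)-by-$B$, $H$ is torsion-free, and $\mu(D>n)\le\epsilon_n$ for all $n\ge1$.}

\medskip
Taking for $B$ the first Grigorchuk group gives

\medskip
\noindent\textit{Corollary \ref{periodic}. For every $\varphi$ there is a finitely generated amenable $2$-group that admits a $\varphi$-integrable orbit equivalence with a finitely generated torsion-free group.}

\medskip
We do not settle the quasi-isometry question itself. Our groups depend on $\varphi$, and our cocycles are unbounded. A single pair of groups that worked for all $\varphi$ would be bi-Lipschitz equivalent (Proposition \ref{all phi}), and so would be a counterexample to that question.

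Some earlier results place the theorem. With no condition on $D$, all infinite amenable groups are orbit equivalent \cite{OW}. Integrable couplings \cite{BFS} are much more rigid: they preserve growth, and the asymptotic cones of nilpotent groups \cite{Au}, as well as the isoperimetric profile \cite{DKLMT}. If $D\le1$, then the Cayley graphs are isomorphic, and periodicity \emph{is} preserved. Indeed, both groups are then lattices in the automorphism group of the graph, and Willis \cite{Wi} proved that in a totally disconnected locally compact group with a periodic lattice every cyclic subgroup is relatively compact. So Theorem \ref{main} is false for $\epsilon_1=0$ and periodic $B$. Dyubina \cite{Dy} showed that virtual torsion-freeness is not a quasi-isometry invariant, but neither of her groups is periodic.

The closest earlier result is due to Delabie, Koivisto, Le Ma\^{\i}tre and Tessera \cite{DKLMT}. By comparing addition with and without carries, they obtain an orbit equivalence between $\Z/k\wr\Z$ and $BS(1,k)$ that is bounded in one direction and has an exponential moment in the other. We use the same comparison. In their example the digits are shifted by an element of infinite order common to both groups. This rules out periodicity, and it also forces all digits to have the same base, which fixes the exponential rate.

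\subsection{Proof outline}

In Section \ref{prelim} we put two group laws on a space of digit sequences with bases $q_1,q_2,\dots$, one with carries and one without. In Section \ref{cells} we define a finitely generated group $U$ that acts through either law on an infinite array of such sequences. The images of these two actions are $G$ and $H$. The group $U$ can perform any single carry, by a word whose length does not depend on the bases. To arrange this we store infinitely many involutions in one generator, along a sparse subset of $B$. This device goes back to B.~H. and H.~Neumann \cite{NN} and Hall \cite{Ha}, and was used over the Grigorchuk group in \cite{BE}.

Section \ref{orders} shows that $G$ is periodic when $B$ is, and that $H$ is torsion-free. The second fact comes from counters that record the path of a word in $B$, as in the Magnus embedding \cite{Ma}. The counters come in triples, with the sign pattern of the Hantzsche--Wendt group \cite{HW}. In the last section we choose the bases, after all word lengths have been fixed, so that expensive carries are as rare as we please.

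\section{Preliminaries}\label{prelim}

\subsection{Two ways to add digits}

Fix a sequence $q=(q_k)_{k\ge1}$ of powers of $2$, all at least $4$. Let
\[ X=\prod_{k\ge1}\{0,1,\dots,q_k-1\}, \]
and let $\nu$ be the product of the uniform measures. Let $A$ be the free abelian group with basis $a_1,a_2,\dots$.

\head{The laws $+_0$ and $+_2$} Let $\kappa\in\{0,2\}$. The quotient of $A$ by the relations
\[ q_ka_k=\kappa a_{k+1}\quad(k\ge1),\qquad a_k=0\quad(k>n) \]
has order $q_1\cdots q_n$, because its relation matrix is triangular. By reducing the coefficients of $a_1,\dots,a_n$ in turn, we can write every element as $\sum_{k\le n}x_ka_k$ with $0\le x_k<q_k$. By counting, this expression is unique. The inverse limit over $n$ is therefore the set $X$, equipped with an abelian pro-$2$ group law $+_\kappa$ whose Haar measure is $\nu$.

The law $+_0$ is digitwise addition. For $+_2$, an overflow in the $k$-th digit adds $2$ to the next digit. We write $A_\kappa$ for the image of $A$ in $(X,+_\kappa)$. For $m\in\{1,2\}$ and for either law, the image of $ma_k$ is the sequence whose only non-zero digit is $m$, in position $k$. The parity of the first digit is a homomorphism
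\[ \pi:A_\kappa\to\Z/2,\qquad \pi(a_1)=1,\qquad \pi(a_k)=0\quad(k\ge2). \]

\begin{lemma}\label{digits}
The group $A_0$ is a locally finite $2$-group. The group $2A_2$ is infinite cyclic, and every $u\in A_2$ with $\pi(u)=1$ has infinite order.
\end{lemma}

\begin{proof}
We have $A_0=\bigoplus_k\Z/q_k$. In $A_2$ we have $2a_{k+1}=(q_k/2)\,2a_k$. Hence $2a_k=2^{m_k}\,2a_1$, where $m_k\ge k-1$, and $2a_1$ generates $2A_2$. An element of finite order in a pro-$2$ group has order a power of $2$. Since $2a_k\ne0$ for all $k$, the order of $2a_1$ is infinite. Finally, if $u=\sum c_ka_k$ with $c_1$ odd, then $2u$ is an odd multiple of $2a_1$.
\end{proof}

\head{Complements} The \emph{complement} of $x\in X$ is the sequence $x^*=(q_k-1-x_k)_k$. For either law, $x^*$ is obtained by subtracting $x$ from $0^*$. So complementation is a measure preserving involution, and it conjugates each translation, for either law, to its inverse.

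\begin{lemma}\label{reflection}
For every $u\in A_\kappa$, the fixed set of $x\mapsto x^*+_\kappa u$ is $\nu$-null.
\end{lemma}

\begin{proof}
The fixed set is empty or a coset of the kernel of $x\mapsto x+_\kappa x$. This kernel has infinite index, because the image contains the distinct elements $2a_k$.
\end{proof}

\head{Carries} We call the digit $x_k$ \emph{high} if $x_k\ge q_k-2$.

\begin{lemma}\label{carry}
Let $x\in X$, $m\in\{1,2\}$ and $1\le k\le n$. Suppose that $x_n$ is not high. Then there are $c,c'\in A$, each a sum of distinct elements of $\{2a_i:k<i\le n\}$, such that
\[ x+_2ma_k=(x+_0ma_k)+_0c,\qquad x+_0ma_k=(x+_2ma_k)+_2(-c'). \]
\end{lemma}

\begin{proof}
By the definition of the two laws,
\begin{equation}\label{one carry}
x+_2ma_k=(x+_0ma_k)+_2\delta\cdot2a_{k+1},
\end{equation}
where $\delta=1$ if $x_k+m\ge q_k$, and $\delta=0$ otherwise. If $\delta=0$, take $c=c'=0$. If $\delta=1$, then $x_k$ is high, so $k<n$, and we take $c'=2a_{k+1}$. To find $c$, apply (\ref{one carry}) again to the addition of $2a_{k+1}$, and continue. Each step leaves the later digits unchanged, so the process stops at position $n$ at the latest.
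\end{proof}

\subsection{Notations}

For groups $P$ and $B$, the unrestricted wreath product is $P\Wr B=P^B\rtimes B$, where $(bF)(y)=F(b^{-1}y)$. We write $p[y]$ for the function with value $p$ at $y$ and trivial value elsewhere. If $P$ acts on a set $Z$, then $P\Wr B$ acts on $Z^B$ by
\[ \big((F,b)\omega\big)(y)=F(y)\,\omega(b^{-1}y). \]

From now on, $B$ is an infinite group with a finite generating set $S_B$.

\section{Cells, counters and the dictionary}\label{cells}

In this section we construct the group $U$ and its two actions. The bases $q_k$ do not enter until Section \ref{actions}.

\subsection{Definitions}

\head{Cells and registers} Let $\mathcal{L}=S_B\sqcup\{s_1,s_2,f\}$ be a set of \emph{letters}, and put $I=\mathcal{L}\times\{1,2,3\}$. A \emph{register} is a pair $(y,\iota)\in B\times I$. The registers with first entry $y$ form the \emph{cell} at $y$.

Let $V=\{1,\sigma_1,\sigma_2,\sigma_3\}$ be the Klein four-group. We say that $\sigma_m$ \emph{flips} the index $(\ell,i)\in I$ if $i\ne m$, and that $1$ flips nothing. The group $V$ acts on $A^I$ by negating the flipped coordinates. Put
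\[ P=A^I\rtimes V,\qquad W=P\Wr B. \]
For $u\in A$ and $\iota\in I$, let $u^\iota\in A^I$ have entry $u$ at $\iota$ and $0$ elsewhere. For a register $z=(y,\iota)$ we abbreviate $u^\iota[y]$ to $u[z]$.

\head{The dictionary} Choose a set $Y\subset B\setminus\{1\}$ of distinct elements $y_{\iota,k}$, indexed by $\iota\in I$ and $k\ge2$, such that
\begin{equation}\label{sparse}
Y\cap bY\ \mbox{ is finite for every } b\ne1.
\end{equation}
For instance, list the elements as $y_1,y_2,\dots$, and choose them one after another so that $|y_ny_i^{-1}|>n$ for all $i<n$. Then $y_n=by_i$ with $b\ne1$ forces $\max(i,n)<|b|$.

For each $\iota\in I$ fix $m(\iota)\in\{1,2\}$ such that $\sigma_{m(\iota)}$ flips $\iota$. The element $a_k^\iota\,\sigma_{m(\iota)}\in P$ is then an involution. The \emph{dictionary} is the involution $\bar f\in P^B$ that is supported on $Y$ and satisfies
\[ \bar f(y_{\iota,k})=a_k^\iota\,\sigma_{m(\iota)}. \]
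We also put $\bar s_m=\sigma_m[1]$ for $m=1,2$, and $\bar\ell=\ell\in B$ for $\ell\in S_B$. This assigns an element $\bar\ell\in W$ to every letter.

\head{Counters and the group $U$} For $\ell\in\mathcal{L}$ let
\[ e_\ell=a_1^{(\ell,1)}+a_1^{(\ell,2)}+a_1^{(\ell,3)}\in A^I. \]
Let $\Sigma\subset W$ be the finite set consisting of the elements
\[ g_\ell=e_\ell[1]\cdot\bar\ell\quad(\ell\in\mathcal{L}),\qquad t_\iota=(2a_1)[(1,\iota)]\quad(\iota\in I). \]
Thus each use of a letter is counted in three registers. We define $U=\langle\Sigma\rangle\le W$, and write $|\cdot|_\Sigma$ for its word length. The projection $U\to B$ is onto.

\subsection{Reaching a single register}

\begin{lemma}\label{access}
For every register $z$ and every $k\ge1$, the element $(2a_k)[z]$ belongs to $U$.
\end{lemma}

\begin{proof}
Let $E\le W$ be the free abelian group generated by the elements $a_1[z]$, where $z$ ranges over all registers. Conjugation by $W$ permutes these elements up to sign, so $E$ is normal. If $u\in U$ projects to $y\in B$, then $ut_\iota u^{-1}=(\pm2a_1)[(y,\iota)]$. Hence $2E\subset U$, which is the case $k=1$.

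Now let $k\ge2$ and $z=(y,\iota)$. Put $b=y\,y_{\iota,k}^{-1}$ and
\[ w=(b\bar fb^{-1})\,(y\,\bar s_{m(\iota)}\,y^{-1})\in P^B. \]
The value of $w$ at $y$ is $a_k^\iota$, and all its other values have order at most $2$. Therefore $w^2=(2a_k)[z]$.

Since $g_\ell\equiv\bar\ell$ modulo $E$, there is $e\in E$ with $ew\in U$. Conjugation by $w$ only changes signs of the coordinates of $e$, so $e\cdot wew^{-1}\in2E\subset U$. The identity $(ew)^2=(e\cdot wew^{-1})\,w^2$ now gives $w^2\in U$.
\end{proof}

This lemma is the reason for carrying $2$ instead of $1$.

\subsection{The two actions}\label{actions}

Fix bases $q$ as in Section \ref{prelim}. For $\kappa\in\{0,2\}$ put $P_\kappa=A_\kappa^I\rtimes V$. This group acts on $X^I$: the subgroup $A_\kappa^I$ acts by translations for $+_\kappa$, and an element of $V$ complements the coordinates that it flips. Hence $P_\kappa\Wr B$ acts by measure preserving maps on
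\[ (\Omega,\mu)=(X,\nu)^{B\times I}. \]
The action of the subgroup $V\Wr B$ does not depend on $\kappa$.

Write $u\mapsto u_{(\kappa)}$ for the natural homomorphism $W\to P_\kappa\Wr B$, and define
\[ G=U_{(0)},\qquad H=U_{(2)}. \]
We give both groups the image of $\Sigma$ as generating set. Both map onto $B$, and the kernels are metabelian, since they lie in $P_\kappa^B$.

\begin{lemma}\label{free}
Every non-trivial element of $P_\kappa\Wr B$ has a $\mu$-null fixed set.
\end{lemma}

\begin{proof}
Let $(F,b)$ be such an element. If $b\ne1$, a fixed point satisfies $\omega(1)=F(1)\omega(b^{-1})$. This has probability zero, because $\omega(1)$ and $\omega(b^{-1})$ are independent and have no atoms. If $b=1$, choose $y$ with $F(y)\ne1$. On some register of the cell at $y$, the element acts either by a non-trivial translation or by a map of the kind in Lemma \ref{reflection}.
\end{proof}

\section{Orders of elements}\label{orders}

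The results of this section hold for every choice of the bases.

\subsection{Without carries}

\begin{proposition}\label{locally finite}
The kernel of $G\to B$ is a locally finite $2$-group.
\end{proposition}

\begin{proof}
Let $L\le P_0^B$ be the group of finitely supported functions. It is normal in $P_0\Wr B$, and it is a locally finite $2$-group by Lemma \ref{digits}. The group $G$ lies in $\langle L,\bar f_{(0)},B\rangle$. So the kernel lies in the group $K$ generated by $L$ and the involutions $b\bar f_{(0)}b^{-1}$, $b\in B$. By (\ref{sparse}), the supports of any two distinct such involutions meet in a finite set, so they commute modulo $L$. Thus $K/L$ is an elementary abelian $2$-group, and $K$ is a locally finite $2$-group.
\end{proof}

\subsection{With carries}

The group $V$ acts trivially on $(A_2/2A_2)^I$. Hence $Q=P_2/(2A_2)^I$ is an elementary abelian $2$-group, which we write additively. For $\iota\in I$, the formula $\pi_\iota(u\sigma)=\pi(u_\iota)$, with $u\in A_2^I$ and $\sigma\in V$, defines a homomorphism $\pi_\iota:P_2\to\Z/2$ that factors through $Q$.

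\begin{lemma}\label{three}
Let $p\in P_2$ and $\ell\in\mathcal{L}$. If $\pi_{(\ell,i)}(p)=1$ for $i=1,2,3$, then $p$ has infinite order.
\end{lemma}

\begin{proof}
Write $p=u\sigma$. There is an index $\iota=(\ell,i)$ that $\sigma$ does not flip. The $\iota$-coordinate of the translation part of $p^n$ is $nu_\iota$, and $u_\iota$ has infinite order by Lemma \ref{digits}.
\end{proof}

\head{The path of a word} Let $b_\ell\in B$ be the projection of $g_\ell$. So $b_\ell=\ell$ for $\ell\in S_B$, and $b_\ell=1$ for the other three letters. Let $\mathcal{C}$ be the graph with vertex set $B$ and with an edge $(y,\ell)$ from $y$ to $yb_\ell$ for each $y\in B$ and $\ell\in\mathcal{L}$. The group $B$ acts on $\mathcal{C}$ on the left, freely on vertices and on edges. All chains below are finite and have coefficients in $\Z/2$.

\begin{lemma}\label{path}
For every $h=(F,b)\in H$ there is a $1$-chain $c$ in $\mathcal{C}$ with $\partial c=[1]+[b]$ such that
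\begin{enumerate}
\item $\pi_{(\ell,i)}(F(y))=c(y,\ell)$ for all $y$, $\ell$ and $i$;
\item if $c=0$, then $F(y)\in(2A_2)^I$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h$ as a word in $\Sigma^{\pm1}$ and pass to $Q\Wr B$. There the generators $t_\iota$ become trivial, and $g_\ell$ becomes a pair $(F_\ell,b_\ell)$. The letters $g_\ell^{\pm1}$ of the word trace a path from $1$ to $b$ in $\mathcal{C}$. Let $c(y,\ell)$ be the number of times, modulo $2$, that the path crosses the edge $(y,\ell)$. By the multiplication rule of $Q\Wr B$, crossing this edge in either direction adds $yF_\ell$ to the first component. So the image of $F$ in $Q^B$ is
\[ \sum_{y,\ell}c(y,\ell)\,yF_\ell. \]
This proves (ii). The dictionary involves only the $a_k$ with $k\ge2$, on which $\pi$ vanishes. Hence $\pi_{(\ell',i)}(F_\ell(y))$ equals $1$ if $\ell'=\ell$ and $y=1$, and equals $0$ otherwise. This proves (i).
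\end{proof}

\begin{proposition}\label{torsion-free}
The group $H$ contains a free abelian group of infinite rank. If $B$ has no non-trivial element of odd order, then $H$ is torsion-free.
\end{proposition}

\begin{proof}
By Lemmas \ref{digits} and \ref{access}, the images of the elements $(2a_1)[z]$ form a basis of a free abelian subgroup of $H$.

For the second statement, suppose that $h=(F,b)\in H$ has prime order, and let $c$ be as in Lemma \ref{path}.

\head{Case I: $b=1$.} If $c(y,\ell)=1$ for some edge, then $F(y)$ has infinite order by Lemma \ref{three}. So $c=0$. Then $h$ lies in a product of copies of $2A_2\cong\Z$, which is torsion-free. This is a contradiction.

\head{Case II: $b\ne1$.} The order of $b$ equals that of $h$, so by the hypothesis on $B$ both are $2$. The equation $h^2=1$ gives $F(y)F(by)=1$ for all $y$. Applying $\pi_{(\ell,1)}$, we get $c(y,\ell)=c(by,\ell)$. Since $\langle b\rangle$ acts freely on edges, we can write $c=c'+bc'$ for a chain $c'$. Then
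\[ [1]+[b]=\partial c'+b\,\partial c'. \]
Choose a set $R\subset B$ containing one point of each orbit $\{y,by\}$, and add up the coefficients at the points of $R$. The left side gives $1$. The right side gives the sum of all coefficients of $\partial c'$, which is $0$. This is again a contradiction.
\end{proof}

\section{Matching the orbits}

It remains to choose the bases. We first bound the length of the word that simulates a generator, in terms of the last digit at which a carry can occur.

\subsection{The cost of a carry}

Each generator $g\in\Sigma$ factors as $g=\tau_g\theta_g$, with $\theta_g\in V\Wr B$ and $\tau_g\in A^{B\times I}$. Put $Z_0=\emptyset$, and for $n\ge1$ let
\[ Z_n=\{(1,\iota):\iota\in I\}\ \cup\ \{(y_{\iota,k},\iota):\iota\in I,\ 2\le k\le n\}. \]
This is a set of $n|I|$ registers. Since $1\notin Y$, the definition of $\Sigma$ shows that
\begin{equation}\label{entries}
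\mbox{every non-zero entry of $\tau_g$ has the form $ma_k$, with $m\in\{1,2\}$, and lies in a register of $Z_k$.}
\end{equation}
Using Lemma \ref{access}, define
\[ C_n=1+\sum_{z\in Z_n}\ \sum_{i=2}^{n+1}\big|(2a_i)[z]\big|_\Sigma. \]
Then $1=C_0<C_1<C_2<\cdots$. These numbers are computed in $U$, so \emph{they do not depend on $q$}.

\head{The level of a point} Given $q$ and $\omega\in\Omega$, call $n\ge1$ \emph{bad} if, for some $g\in\Sigma$ and some $z\in Z_n$, the $n$-th digit of $\theta_g\omega$ in the register $z$ is high. Let $N(\omega)$ be the supremum of the bad numbers, with $N(\omega)=0$ if there are none. Each $\theta_g$ preserves $\mu$, so for $n\ge1$
\begin{equation}\label{tail}
\mu(N\ge n)\le\sum_{i\ge n}\frac{2i\,|I|\,|\Sigma|}{q_i}.
\end{equation}

\begin{lemma}\label{simulate}
Suppose $N=N(\omega)$ is finite, and let $g\in\Sigma$. There are $u,v\in U$, of length at most $C_N$, such that
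\[ g_{(2)}\omega=u_{(0)}\omega,\qquad g_{(0)}\omega=v_{(2)}\omega. \]
\end{lemma}

\begin{proof}
The point $g_{(\kappa)}\omega$ is obtained from $\theta_g\omega$ by adding $\tau_g$ with the law $+_\kappa$ in each register. Consider a register $z$ in which $\tau_g$ has the entry $ma_k$, so that $z\in Z_k$ by (\ref{entries}). Let $x\in X$ be the content of this register in $\theta_g\omega$.

If $k>N$, then $x_k$ is not high, and the two additions give the same result. If $k\le N$, then $z\in Z_N\subset Z_{N+1}$, so $x_{N+1}$ is not high, and Lemma \ref{carry} applies with $n=N+1$.

Collecting the corrections over all registers, we obtain $c,c'\in W$, each a product of distinct elements $(2a_i)[z]$ with $z\in Z_N$ and $2\le i\le N+1$, such that
\[ g_{(2)}\omega=(cg)_{(0)}\omega,\qquad g_{(0)}\omega=(c'^{-1}g)_{(2)}\omega. \]
Both $c$ and $c'$ lie in $U$ and have length at most $C_N-1$.
\end{proof}

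\subsection{Choice of the bases and consequences}

\begin{theorem}\label{main}
Let $B$ be an infinite finitely generated group, and let $\epsilon_1,\epsilon_2,\dots$ be positive numbers. There are groups $G$ and $H$ with finite generating sets, and an orbit equivalence between them, such that
\begin{enumerate}
\item $G$ and $H$ map onto $B$ with metabelian kernels;
\item the kernel of $G\to B$ is a locally finite $2$-group;
\item $H$ contains a free abelian group of infinite rank, and $H$ is torsion-free if $B$ has no non-trivial element of odd order;
\item the stretch satisfies $\mu(D>n)\le\epsilon_n$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $(\epsilon_n)$ is non-increasing. Construct $U$ and the numbers $C_n$. Then choose powers of two $q_i\ge4$ so large that
\[ \frac{2i\,|I|\,|\Sigma|}{q_i}\le2^{-i}\epsilon_{C_i}\qquad(i\ge1). \]
Let $G$ and $H$ act on $\Omega$ as in Section \ref{actions}, where (i) was noted. Parts (ii) and (iii) are Propositions \ref{locally finite} and \ref{torsion-free}.

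By (\ref{tail}) we have $\mu(N\ge r)\le2^{1-r}\epsilon_{C_r}$ for $r\ge1$. In particular $N$ is finite almost everywhere. The group of transformations generated by $G$ and $H$ is countable. So, using Lemma \ref{free}, we can pass to a conull set, invariant under both groups, on which $N$ is finite and both actions are free. On this set Lemma \ref{simulate} shows that the orbits coincide and that $D\le C_N$.

Given $n\ge1$, let $r$ be the least index with $C_r>n$. Then $r\ge1$, and $D>n$ implies $N\ge r$. Hence $\mu(D>n)\le\epsilon_{C_r}\le\epsilon_n$.
\end{proof}

\begin{corollary}\label{integrable}
For every $\varphi$, the orbit equivalence in Theorem \ref{main} can be taken to be $\varphi$-integrable.
\end{corollary}

\begin{proof}
Take $\epsilon_n=2^{-n}/\big(1+\varphi((n+1)^2)\big)$. For every $c>0$,
\[ \int\varphi(cD)\,d\mu\le\varphi(c)+\sum_{n\ge1}\varphi\big(c(n+1)\big)\,\epsilon_n, \]
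and the $n$-th term of the series is at most $2^{-n}$ once $n+1\ge c$.
\end{proof}

\begin{corollary}\label{periodic}
For every $\varphi$ there is a finitely generated amenable $2$-group that admits a $\varphi$-integrable orbit equivalence with a finitely generated torsion-free group.
\end{corollary}

\begin{proof}
Let $B$ be the first Grigorchuk group. It is an infinite finitely generated $2$-group of subexponential growth \cite{Gr}, and hence is amenable. By Theorem \ref{main}, $G$ is an amenable $2$-group and $H$ is torsion-free. Now apply Corollary \ref{integrable}.
\end{proof}

Taking $\varphi(t)=e^t$ gives a single such pair whose cocycles have all exponential moments, and so lie in $L^p$ for all finite $p$. The next statement explains what it would mean to remove the dependence on $\varphi$ altogether.

\begin{proposition}\label{all phi}
Suppose that two finitely generated groups $G$ and $H$ admit a $\varphi$-integrable orbit equivalence for every $\varphi$. Then they are bi-Lipschitz equivalent.
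\end{proposition}

\begin{proof}
Fix generating sets $S$ and $T$, and let $\delta_n$ be the infimum of $\mu(D>n)$ over all orbit equivalences between $G$ and $H$. If every $\delta_n$ is positive, choose $\varphi$ with $\varphi(n)\ge n/\delta_n$ for all $n$. Then every orbit equivalence has $\int\varphi(D)\,d\mu\ge n$ for all $n$, contrary to the hypothesis. So $\delta_n=0$ for some $n$.

For each $R$ we can therefore find an orbit equivalence and a point $\omega$ such that $D(g\omega)\le n$ and $D(h\omega)\le n$ for all $g\in G$ and $h\in H$ of length at most $R$. The maps $u_R=\alpha(\cdot,\omega)$ and $v_R=\beta(\cdot,\omega)$ are mutually inverse bijections that preserve the identity. For $s\in S$ and $|g|\le R$,
\[ |u_R(sg)\,u_R(g)^{-1}|=|\alpha(s,g\omega)|\le n, \]
and $v_R$ satisfies the corresponding bound. Along a subsequence, $u_R$ and $v_R$ converge pointwise. The limits are mutually inverse, and are $n$-Lipschitz for the right-invariant word metrics.
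\end{proof}

\head{Example of solvable groups that no integrability condition separates}

Take $B=\Z$ in Corollary \ref{integrable}. Both groups are solvable, of derived length at most $3$. The group $G$ is (locally finite)-by-$\Z$, so it has Hirsch length $1$ and asymptotic dimension $1$ \cite{DS}. The group $H$ is torsion-free and contains $\Z^r$ for every $r$, so both invariants are infinite for $H$. In particular $G$ and $H$ are not quasi-isometric. Thus no $\varphi$ has the property that $\varphi$-integrable orbit equivalence implies quasi-isometry. Likewise, Sauer's theorem that quasi-isometric solvable groups have equal Hirsch length \cite{Sa} does not extend to $\varphi$-integrable orbit equivalence for any $\varphi$.

\end{document}
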